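# When Multiparty Sessions Reduce to Binary Sessions: An Exact Characterisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiparty protocol can be run on the binary session types of linear logic by routing its messages through a typed *medium*. The known mediums are central coordinators, and they delay independent communications. We determine exactly when this can be avoided. A protocol has a medium indistinguishable from direct communication if and only if, in every reachable state, some tree on the participants makes the participant set of every connected run a subtree. The theorem covers choice and recursion, under both synchronous and asynchronous communication. Every synchronous protocol with at most five participants qualifies, as does Milner's cyclic scheduler. A global type with six participants and six messages does not. The condition is PSPACE-complete in the synchronous case. We also give protocols in which a silent participant blocks at most seven messages, while every medium has a participant whose silence blocks a constant fraction of all messages.

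## 1. Introduction

Caires and Pérez [1] asked whether multiparty session types [3] can be "reduced, in some precise sense, into binary ones". They compile a global type into a *medium*: a process that has one binary session with each participant, relays all messages, and is typed in the linear-logic system of Caires and Pfenning [2].

Their medium is sequential. For the protocol $p\to q;\ r\to s$, it does not listen to $r$ until $p$ has spoken. The correctness results of [1] do not detect this. Their operational correspondence runs global types in written order, and their swapping theorem uses an equivalence that hides the participants' channels. But if $p$ is slow or silent, then $r$ and $s$ can tell the difference.

We answer the full question: *which protocols have a linear-logic medium that the participants cannot distinguish from direct communication?* The medium may use any number of threads, and it may reconnect them by passing channels.

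### Previous results

- **Central coordinators.** Mediums [1] were followed by arbiters [4] and forwarders [5]. Forwarders capture asynchronous compatibility for recursion-free types. None of these results guarantees that the coordinator is ready for every enabled communication.
- **Decentralised encodings.** These leave linear logic. Scalas, Dardha, Hu and Yoshida [6] target the linear π-calculus, whose types do not ensure deadlock-freedom. Van den Heuvel and Pérez [7] use cyclic networks with priorities, following Dardha and Gay [8].
- **Separations.** Toninho and Yoshida [9] show that linear-logic processes form fewer interconnection networks than multiparty sessions. Dardha and Pérez [10] show that linear logic types fewer processes than Kobayashi's system. These results concern the topology or typability of given processes. They do not exclude a different process with the same behaviour.
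- **Related characterisations.** Pischke and Yoshida [11] show that global types capture all live synchronous typing contexts, which does not address binary implementation. Trace languages can be distributed over tree-like architectures [12, 13], where the tree and its reconfigurations are part of the input.

### New results

Call a run *connected* if the messages exchanged in it connect all participants that act in it. Call a protocol **arboreal** if, for every reachable state $s$, there is a tree on the participants in which the participants of each connected run from $s$ form a subtree. The tree may depend on $s$.

A medium is *transparent* if it is weakly bisimilar to direct communication. It is *non-blocking* if it can continue every legal execution in every legal way. Section 2 gives the precise definitions.

**Theorem 1.** For a compatible protocol, under either the synchronous or the asynchronous semantics, the following are equivalent:

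- (a) the protocol is arboreal;
- (b) it has a transparent medium;
- (c) it has a non-blocking medium.

If there are finitely many reachable states, as there always are in the synchronous case, the medium in (b) is a finite program computable from the protocol. For a recursion-free protocol, it is an ordinary proof in intuitionistic multiplicative-additive linear logic.

**Theorem 2.** Take any medium for $n$ participants, and let it finish its initial internal steps. There are a participant $p$ and a partition of the participants into classes of size at most $n/2$ such that, while $p$ is silent, no payload passes between different classes.

Consequently, for infinitely many $n$ there is a global type with $3n/2$ messages such that:

- under direct communication, a silent participant blocks at most 7 messages;
- every medium has a participant whose silence blocks $\Omega(n)$ messages.

**Theorem 3.** Among compatible protocols:

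1. All synchronous protocols with at most five participants are arboreal, and so are all asynchronous protocols with two. Both bounds are sharp.
2. Milner's cyclic scheduler, the motivating example for priorities in [8], is arboreal for every ring size under both semantics.
3. A protocol without choice or recursion is arboreal exactly when its causal order contains no crown with six or more elements.
4. Deciding whether a synchronous protocol, given by its local types, is arboreal is PSPACE-complete.

To our knowledge, these are the first characterisation of this kind and the first lower bounds that apply to all mediums. The main difficulty is (a)⇒(b). The hypothesis supplies unrelated trees for different states, whereas the threads of a medium must reconnect locally and concurrently, using outdated information.

The hypergraph notion we use is classical [15]. Our construction programs with linear futures, an idiom found in [16].

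## 2. Definitions

### 2.1 Protocols

Fix $n\ge2$ participants. Local types are the regular trees generated by
$$T::=\mathsf{end}\mid q!\{\ell.T_\ell\}_{\ell\in I}\mid q?\{\ell.T_\ell\}_{\ell\in I},$$
where $I$ is finite and nonempty. A *protocol* gives each participant $p$ a local type $T_p$ that does not mention $p$.

In the *synchronous* semantics, a state is a tuple of local types, and a step is a matching send and receive. In the *asynchronous* semantics, a state also has a FIFO queue for each ordered pair of participants, and sends and receives are separate steps.

A protocol is *compatible* if every reachable state satisfies two conditions.

- If $q$ is waiting for $p$, it accepts every label that $p$ currently offers it (synchronously), or the label at the head of their queue (asynchronously).
- Some step is possible, unless all types are $\mathsf{end}$ and all queues are empty.

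All protocols below are compatible. A sequence $p_1\to q_1;\dots;p_k\to q_k$ of single-label messages denotes the protocol formed by its projections. It is compatible, because the first unfinished message can always advance.

A *run* $w$ is a finite sequence of steps. Let $\mathrm{pt}(w)$ be the set of participants that act in it. Join two of them if a message between them is both sent and received in $w$. The run is *connected* if this graph is nonempty and connected.

A family of subsets of a finite set $V$ is a *hypertree* if there is a tree on $V$ in which every nonempty member is connected. Thus a protocol is arboreal if, for each reachable $s$, the family
$$\{\mathrm{pt}(w): w\text{ is a connected run from }s\}$$
is a hypertree.

### 2.2 Tokens and cells

To treat both semantics together, we represent a state as a set of *tokens*. There is a *port token* $(p,T)$ for each unterminated participant, and a *message token* for each queued message.

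In the asynchronous case, a port token also counts the messages sent to and received from each peer. A message token records its sender, receiver, label and sequence number. If all queues are bounded by $K\ge1$, we count modulo $K$, so that a finite state space stays finite.

A *cell* is the set of tokens consumed by one step. It is one of the following:

- two matching port tokens (synchronous);
- a sending port token (asynchronous);
- a receiving port token together with the message it reads (asynchronous).

The *outcomes* of a cell are the possible labels of the step. Firing a cell $a$ with outcome $\ell$ replaces it by tokens that depend only on $a$ and $\ell$. When $a\subseteq X$ is understood, we write $X\cdot\ell$ for the result of doing this in $X$.

Steps therefore make sense on subsets of a reachable state, and runs of disjoint subsets are independent. We write $X\to^*X'$ if some run leads from $X$ to $X'$.

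The cells of a reachable state are pairwise disjoint. Hence a run that consumes a token of one of these cells fires that cell.

Link two steps of a run if one consumes a token produced by the other. The run is connected exactly when this link graph is connected. Each component of the link graph is itself a run.

### 2.3 Mediums

We use the process calculus and typing rules of [2], with labelled choice as in [1]:
$$P::=\mathbf 0\mid P|P\mid(\nu x)P\mid x\langle y\rangle.P\mid x(y).P\mid\ !x(y).P\mid x\triangleleft\ell;P\mid x\triangleright\{\ell:P_\ell\}\mid[x\leftrightarrow y]\mid K(\tilde x).$$
Types are built from atoms, $\mathbf 1,\otimes,\multimap,\oplus,\&$ and $!$. We allow recursive types and recursive process definitions, as in [14]. Infinite families of definitions are allowed unless we say that a program is finite. Free output $x\langle y\rangle.P$ is typed like the idiom $(\nu v)x\langle v\rangle.([y\leftrightarrow v]\mid P)$ used in [1].

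Transitions are the standard ones, so prefixes block. Calls unfold by a $\tau$-step, and the environment supplies fresh names. We use the standard type preservation theorem [2, 14]: transitions preserve typing, advancing the type of the channel used. A process is *stable* if it has no $\tau$-step.

Each label $\ell$ carries a payload of an atomic type $\alpha_\ell$. Payloads are thus opaque linear resources, such as delegated sessions. Following [1], put $\langle\mathsf{end}\rangle=\mathbf 1$ and
$$\langle q!\{\ell.T_\ell\}\rangle=\oplus\{\ell:\alpha_\ell\otimes\langle T_\ell\rangle\},\qquad
\langle q?\{\ell.T_\ell\}\rangle=\&\{\ell:\alpha_\ell\multimap\langle T_\ell\rangle\}.$$

A **medium** is any process $M$ such that
$$\cdot\,;\ (c_p:\langle T_p\rangle)_p\vdash M::z:\mathbf 1$$
and no process reachable from $M$ has an infinite sequence of $\tau$-steps. The channels $c_p$ are its *ports*.

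To describe direct communication, give each token $t$ a name and a type $A_t$. A port token $(p,T)$ gets $c_p:\langle T\rangle$, and a message token gets its payload $u:\alpha_\ell$. Each cell has a *script*:

| Cell | Script |
|---|---|
| synchronous, from $p$ to $q$ | $c_p\triangleright\{\ell:c_p(u).\,c_q\triangleleft\ell;\,c_q\langle u\rangle\}_\ell$ |
| send by $p$ | $c_p\triangleright\{\ell:c_p(u)\}_\ell$ |
| receipt by $q$ of $\ell$ with payload $u$ | $c_q\triangleleft\ell;\,c_q\langle u\rangle$ |

The first script is the relay code of [1].

The transition system $\mathbb I$ runs the scripts of all cells of the current state concurrently. When a script ends, its cell fires, and the scripts of any new cells begin. This system is deterministic and has no $\tau$-steps.

A medium $M$ is **transparent** if it is weakly bisimilar to $\mathbb I$. It is **non-blocking** if, whenever $tt'$ is a trace of $\mathbb I$ and $M\overset{t}{\Longrightarrow}M'$, the process $M'$ can perform $t'$.

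Since $\mathbb I$ is deterministic, (b)⇒(c) of Theorem 1 is immediate.

## 3. Combinatorial preliminaries

In a family of sets, $z$ is *dominated* by $r$ if every member containing $z$ contains $r$.

**Lemma 4.** Let $\mathcal H$ be a hypertree on $V$, and let $\emptyset\ne R\subseteq V$. If each element outside $R$ is dominated by an element of $R$, then $\{E\cap R:E\in\mathcal H\}$ is a hypertree on $R$.

*Proof.* Take a tree witnessing that $\mathcal H$ is a hypertree. For $z\notin R$, let $z'$ be its neighbour on the path towards its dominator. Every member containing $z$ contains $z'$. Contract the edge $zz'$ to $z'$. Every set $E\setminus\{z\}$ is connected in the new tree, and the remaining dominations persist. Repeat. ∎

Let $a$ be a cell of a reachable state $s$.

- Let $X\subseteq s$ either contain $a$ or be disjoint from it. A run *crosses* $X$ if it consumes a token of $X$ and a token of $s\setminus X$. We say that $a$ **guards** $X$ if every connected run from $s$ that crosses $X$ fires $a$.
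- We say that $a$ **locks** a token $t\in s\setminus a$ if every run from $s$ that consumes $t$ fires $a$.

**Lemma 5.**

1. If $a$ guards $X$, every cell of $s$ lies inside $X$ or is disjoint from it.
2. Every token that lies in no cell of $s$ is locked by some cell.
3. Suppose $a$ guards $X$ in $s$, and a step $s\to s'$ fires $b\ne a$ with outcome $\ell$. Put $X'=X\cdot\ell$ if $b\subseteq X$, and $X'=X$ otherwise. Then $a$ guards $X'$ in $s'$.

*Proof.* (1) Apply the definition to runs of one step.

(2) If no run consumes $t$, any cell will do, and one exists by compatibility. Otherwise let $p_0$ be the participant whose port token is $t$, or the receiver of the message $t$.

If the port token of $p_i$ is in no cell, then $p_i$ is waiting for a particular peer $p_{i+1}$. In every run in which $p_i$ acts, $p_{i+1}$ acts strictly before the first action of $p_i$. Since $p_0$ acts in some run, the sequence $p_0,p_1,\dots$ ends at a participant whose token lies in a cell. That cell locks $t$.

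(3) Let $w$ be a connected run from $s'$ crossing $X'$. If $w$ consumes a token produced by the step, then the step followed by $w$ is a connected run from $s$ crossing $X$. Otherwise $w$ itself is such a run. In either case $a$ is fired, and it is fired in $w$ because $b\ne a$. ∎

## 4. What typed processes cannot do

Write a typed process as $(\nu\tilde x)(\theta_1\mid\dots\mid\theta_k)$, where each *thread* $\theta_i$ is a prefixed process, a forwarder or a call. Bound output counts as a prefix. A *server* is a replicated input.

Call a name *linear* if it is not in the unrestricted context and its type is neither $\mathbf 1$ nor of the form $!A$. A non-linear name never becomes linear. We need three facts about processes reachable from a medium.

**(S1)** *A free linear name occurs in one thread, and a restricted one in at most two. Joining threads that share a linear name gives a forest.*

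This follows by induction on typing, since the two premises of a cut share at most one linear name.

**(S2)** *A server has no free linear names, and a request to it passes a fresh name. Every other communication is on a linear name.*

This is immediate from the typing rules.

**(S3)** *In a stable process, each non-server thread $\theta$ either is prefixed at a port, or never moves, or has a non-server partner thread that moves strictly before it in every execution in which it moves.*

Indeed, a stable process has no active call and no active forwarder with a restricted end. If $\theta$ is prefixed at a restricted linear name $x$, its partner is the other thread containing $x$. If $\theta$ is a request on $x$, its partner is the thread that provides $x$.

By stability and typing, the partner is not yet prefixed at $x$. No third thread can communicate with $\theta$ on $x$ or forward $x$. In the first case no third thread contains $x$, and in the second it can use $x$ only for requests.

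**Lemma 6.** Let $M$ be a stable process reachable from a medium. There are a finite tree $F$, a map $\mathrm{home}$ from participants to its vertices, and a map $\mathrm{trig}$ from its vertices to participants, with the following property. Every execution $e$ of $M$ determines a set $W$ of vertices such that:

1. if $\theta\in W$, then $e$ acts on the port of $\mathrm{trig}(\theta)$;
2. if $e$ acts on $c_p$, then $\mathrm{home}(p)\in W$;
3. if $e$ inputs a payload on $c_p$ and later outputs it on $c_q$, then the path from $\mathrm{home}(p)$ to $\mathrm{home}(q)$ lies in $W$.

*Proof.* Let $F_0$ be the forest of (S1) on the non-server threads of $M$. Add edges to make it a tree $F$, using a dummy vertex if it is empty. Let $\mathrm{home}(p)$ be the thread containing $c_p$, chosen arbitrarily if $p$ has terminated. Let $W$ be the set of vertices that move in $e$. Then (2) holds.

If $\theta$ moves in some execution, follow partners using (S3). Their first moves occur at strictly decreasing times, so we reach a thread prefixed at a port $c_p$. Put $\mathrm{trig}(\theta)=p$. For threads that never move, choose $\mathrm{trig}$ arbitrarily. This gives (1).

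For (3), colour each thread of $W$ by its component in $F_0[W]$. Give each linear name in a coloured thread the colour of that thread. This is consistent by the definition of $F_0$.

Along $e$, residuals of a thread inherit its colour, except that a copy spawned by a server takes the colour of the requester. A newly created or externally received name takes the colour of its thread. Names never change colour.

We claim that a coloured thread only ever contains linear names of its own colour. Three kinds of step move names between threads.

- In a communication on a linear name, both threads move, so both are coloured. They have the colour of that name, and so does any linear name transmitted.
- In a request, (S2) shows that the only linear name the new copy can contain is the fresh one, which has the requester's colour.
- A forwarder between linear names replaces one name by another of the same colour. Other forwarders affect only non-linear names.

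This proves the claim. A payload therefore has the colour of both the port on which it entered and the port on which it leaves. The two homes lie in one component of $F_0[W]$, which gives (3). ∎

**Proof of Theorem 1, (c)⇒(a).** Let $s$ be reachable. Drive the medium through the scripts of a run leading to $s$, and let it reach a stable process. Apply Lemma 6. Enlarge $F$ by attaching each participant $p$ as a new leaf at $\mathrm{home}(p)$.

Let $w$ be a connected run from $s$. Since the medium is non-blocking, it has an execution performing the scripts of $w$. This execution acts on exactly the ports of $\mathrm{pt}(w)$. By parts (2) and (3) of the lemma, the homes of these participants lie in one component $C_w$ of $F[W]$. Hence $C_w\cup\mathrm{pt}(w)$ is connected in the enlarged tree.

The sets $C_w\cup\mathrm{pt}(w)$ therefore form a hypertree. By part (1), each vertex $\theta$ of $F$ is dominated by $\mathrm{trig}(\theta)$. Lemma 4 shows that the sets $\mathrm{pt}(w)$ form a hypertree. ∎

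**Proof of Theorem 2.** Apply Lemma 6. Choose a weighted centroid $\theta$ of $F$, so that each component of $F-\theta$ contains the homes of at most $n/2$ participants. These components define the classes, with a singleton class for each participant whose home is $\theta$.

If $p=\mathrm{trig}(\theta)$ is silent, then $\theta\notin W$. By part (3) of the lemma, no payload passes between classes.

For the second statement, we use expanders. There are a constant $h>0$ and arbitrarily large 3-regular bipartite graphs in which every set $B$ of at most half the vertices has at least $h|B|$ outgoing edges (for example, the Ramanujan graphs of [17]). Split such a graph into three perfect matchings. Consider the global type that sends one message along each edge, one matching after another.

Under direct communication, the set of stalled participants at most doubles in each round. So a silent participant blocks at most $1+2+4=7$ messages. In a medium, the participant $p$ blocks every message between classes. There are at least $\frac12\sum_B h|B|=hn/2$ of these. ∎

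## 5. Constructing a transparent medium

Assume that the protocol is arboreal. We prove (a)⇒(b).

The medium will be a tree of threads. Each thread is responsible for a set of tokens and remembers a possibly outdated global state. It waits for one cell to fire, reorganises the threads below it, and returns the result to its parent. Lemma 5(3) ensures that decisions based on outdated states remain correct.

### 5.1 Blocks and layouts

A **block** is a triple $(s,X,a)$, where $s$ is reachable, $a\subseteq X\subseteq s$, and the cell $a$ guards $X$ in $s$.

The block is *valid* in a reachable state $s'\supseteq X$ if $s\setminus X\to^*s'\setminus X$. In that case $a$ guards $X$ in $s'$, by Lemma 5(3). The block is *fresh* in $s'$ if $s'=s$.

A **layout** of $X$ in $s$ is a partition of $X$ into single *loose* tokens and blocks valid in $s$. It is fresh if all its blocks are fresh.

A **key** for $(s,X)$ is a cell $\pi\subseteq s\setminus X$ that guards $X$. When $X=s$, we use the dummy key $\bot$.

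The next lemma is the only place where arboreality is used.

**Lemma 7.** Let $s\ne\emptyset$, and let $\pi$ be a key for $(s,X)$. Take a layout of $X$ in $s$ with blocks $(s_i,X_i,a_i)$, $1\le i\le m$, such that no cell of $s$ consists of loose tokens. Let $N$ consist of the cells $a_i$, together with $\pi$ if $\pi\ne\bot$.

There are a rooted tree on $N$, with root $\pi$ if $\pi\ne\bot$, and a map $\lambda$ from the loose tokens to $N$, such that:

1. $\lambda(t)$ locks $t$;
2. for each non-root $a_i$, both $a_i$ and its parent guard the set
$$Y_i=\bigcup_{a_j\text{ in the subtree of }a_i}\bigl(X_j\cup\lambda^{-1}(a_j)\bigr).$$

*Proof.* If $\pi\ne\bot$, put $a_0=\pi$ and $X_0=s\setminus X$. Then every $a_i\in N$ lies in $X_i$ and guards it in $s$. By Lemma 5(1) and the hypothesis, every cell of $s$ lies inside some $X_i$. In particular, $N\neq\emptyset$.

By Lemma 5(2), a loose token $t$ is locked by a cell $b$, say $b\subseteq X_i$. Given a run consuming $t$, take the component of its link graph containing the step that first does so. This connected run fires $b$, so it crosses $X_i$, so it fires $a_i$. Thus $a_i$ locks $t$. Put $\lambda(t)=a_i$.

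The sets $Z_i=X_i\cup\lambda^{-1}(a_i)$ partition $s$. Call a connected run *wide* if it consumes tokens from at least two of them. By the guard and lock properties,
$$\text{a wide run that consumes a token of }Z_i\text{ fires }a_i.\tag{$*$}$$

Choose a participant $p_i$ whose port token lies in $a_i$. It acts in a run exactly when $a_i$ fires.

The participant sets of wide runs form a hypertree, since the protocol is arboreal. By $(*)$, any participant whose port token is in $Z_i$ is dominated by $p_i$ in this family. Terminated participants occur in no member. Lemma 4 therefore gives a tree on $N$ in which the nodes fired by any wide run are connected. Root it at $\pi$, or anywhere if $\pi=\bot$.

A connected run that crosses $Y_i$ is wide. By $(*)$, it fires a node inside the subtree of $a_i$ and a node outside it. It therefore fires both $a_i$ and its parent. ∎

### 5.2 Types and programs

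For each block, define a binary session type
$$H(s,X,a)=\oplus\bigl\{(\ell,D):\textstyle\bigotimes D\bigr\}.$$
Here $\ell$ ranges over the outcomes of $a$, and $D$ over the finitely many fresh layouts of $X\cdot\ell$ in $s\cdot\ell$.

The type $\bigotimes D$ is the tensor, in a fixed order and ending in $\mathbf 1$, of the types $A_t$ of the loose tokens and the types $H(\beta)$ of the blocks of $D$. A thread *holds* $D$ if its linear context has one name for each of these factors. There are three kinds of thread.

A **parcel** holds $D$ and provides a channel of type $H(s,X,a)$. It selects $(\ell,D)$, sends the names it holds, and terminates.

A **worker** for a cell $a$ of $s$ holds the tokens of $a$ and provides $H(s,a,a)$. It runs the script of $a$. It then becomes the parcel for the resulting outcome, with all resulting tokens loose.

An **agent** has parameters $(s,X,a,\pi,D)$, where:

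- $(s,X,a)$ is a block;
- $\pi$ is a key for $(s,X)$;
- $D$ is a layout of $X$ in $s$ containing a block $(s_*,X_*,a)$, called the *awaited* block.

The agent holds $D$. It provides $H(s,X,a)$ if $\pi\ne\bot$, and $z:\mathbf 1$ otherwise. Its code is as follows.

1. **Wait.** On the channel of the awaited block, receive a label $(\ell,D_*)$ and the accompanying names. Put $s'=s\cdot\ell$ and $X'=X\cdot\ell$. Replace the awaited block in $D$ by $D_*$. If $s'=\emptyset$, terminate.
2. **Start workers.** For each cell $b$ of $s'$ consisting of loose tokens, start a worker, and replace those tokens by the block $(s',b,b)$.
3. **Start agents.** Apply Lemma 7 to $s'$, $X'$, $\pi$ and the resulting layout, whose blocks we call $\beta_i$. From the leaves upward, start an agent $(s',Y_i,a_i,\pi_i,D_i)$ for each $i$. Its key $\pi_i$ is the parent of $a_i$. Its layout $D_i$ consists of the awaited block $\beta_i$, the loose tokens $\lambda^{-1}(a_i)$, and the blocks $(s',Y_j,a_j)$ of the children of $a_i$.
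4. **Return.** If $\pi\ne\bot$, become the parcel with outcome $\ell$ whose layout consists of the loose tokens $\lambda^{-1}(\pi)$ and the blocks $(s',Y_j,a_j)$ of the children of $\pi$. If $\pi=\bot$, the agent for the root $a_i$ has $Y_i=s'$ and key $\bot$, and it takes over $z$.

The medium $M$ executes steps 2–4 on the initial state, with key $\bot$ and all tokens loose. If that state is empty, $M=\mathbf 0$.

**The code is well defined.** Consider any label $(\ell,D_*)$ permitted by the type. The blocks of $D_*$ are fresh in $s_*\cdot\ell$. They are valid in $s'$ because $s_*\setminus X_*\to^*s\setminus X_*$. The other blocks of $D$ stay valid because $a$ lies outside them.

So step 1 produces a layout of $X'$ in $s'$. By Lemma 5(3), $\pi$ is a key for $(s',X')$. After step 2, all hypotheses of Lemma 7 hold.

**The code is typed.** Layouts and trees are static parameters, with one branch of code per label. Step 1 uses the left rules for $\oplus$, $\otimes$ and $\mathbf 1$. Each thread is started by a cut, and each name is given to exactly one thread. Parcels use the right rules for $\oplus$, $\otimes$ and $\mathbf 1$.

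Scripts use left rules on the ports, and compatibility ensures that each selected label is available. Ports of terminated participants have type $\mathbf 1$ and are discarded.

**Finiteness.** With finitely many states, there are finitely many blocks, layouts and definitions. Guarding and locking are decidable by finite search, so the trees of Lemma 7 can be computed.

Definitions and types at a state $s$ refer only to agents and $H$-types at successors of $s$. For a recursion-free protocol, they therefore unfold to a finite proof without recursion or exponentials.

### 5.3 Correctness

A *snapshot* is a process consisting of workers with unfinished scripts, agents at the start of step 1, and parcels that have sent nothing. Its threads form a tree, in which the children of a thread provide the blocks it holds. Unless the snapshot is $\mathbf 0$, its root is an agent with key $\bot$. A thread is *awaited* if it provides its parent's awaited block.

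If a parcel is awaited, finitely many $\tau$-steps transmit it and execute the rest of its parent's code. We call this a *hand-over*. It leads to another snapshot. A snapshot is stable exactly when no parcel is awaited.

We consider the snapshots obtained from $M$ by its initial unfolding, by workers' actions and by hand-overs.

**Lemma 8.** There is no infinite sequence of hand-overs.

*Proof.* For each agent, count the parcels in its subtree. A hand-over removes an agent with some count $k\ge1$ and creates finitely many agents with counts below $k$. Its proper ancestors lose one parcel and gain one, and all other counts are unchanged. So the multiset of counts decreases in the well-founded multiset order. ∎

Let $\mathrm{cont}(\theta)$ consist of the loose tokens and the workers' cells in the subtree of $\theta$. Let $\sigma$ be the content of the root, or $\emptyset$ for $\mathbf 0$. Hand-overs preserve $\sigma$ and the names of its tokens. A finishing worker changes $\sigma$ by firing its cell. Hence $\sigma$ is always a reachable state.

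**Lemma 9.** In a stable snapshot, every cell of $\sigma$ has a worker.

*Proof.* Give each agent and parcel a *view*. The view of an agent $(s,X,a,\pi,D)$ is $(s,X)$. The view of a parcel that provides $H(s,X,a)$ with outcome $\ell$ is $(s\cdot\ell,X\cdot\ell)$.

The *anchor* of an agent is its cell $a$. The anchor of a parcel left by an agent is that agent's key. Every snapshot has two properties.

- **(I1)** If a thread has an anchor, the anchor locks all its loose tokens in the state of its view.
- **(I2)** A non-root thread that is not awaited provides a block that is fresh in its parent's view. It is either an agent whose key is the parent's anchor, or a parcel left by such an agent.

Property (I1) is Lemma 7(1). For (I2), observe that step 3 makes the provider of every block $\beta_i$ awaited, including the new workers. The only non-awaited children it creates are new agents, and these have the required blocks and keys. Other parent–child relations are unchanged.

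In a stable snapshot, no parcel is awaited. By (I2), every parcel therefore has an anchor, equal to that of its parent.

*Claim A. If $\theta$ provides the block $(s,X,a)$, then $X\to^*\mathrm{cont}(\theta)$. If $\theta$ is not a parcel, the run can be chosen not to fire $a$.*

We argue from the leaves upward. For a worker, take the empty run. For a parcel, fire $a$ and then take the runs of its children. For an agent, take the runs of its children. In this last case, $a$ is the cell of the awaited child, which is not a parcel, so $a$ is not fired.

*Claim B. If $\theta$ has view $(s,X)$, then $s\setminus X\to^*\sigma\setminus\mathrm{cont}(\theta)$. If $\theta$ is a parcel, the run can be chosen not to fire its anchor.*

We argue from the root downward. At the root, both sets are empty. Let $\theta$ have view $(s,X)$, and let its child $\theta'$ provide $(s',X',a')$. Whether $\theta'$ is an agent or a parcel, the set from which its run must start is $s'\setminus X'$.

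Validity gives $s'\setminus X'\to^*s\setminus X'$. Continue with the run of Claim B for $\theta$, and then with the runs of Claim A for the siblings of $\theta'$. The result is $\sigma\setminus\mathrm{cont}(\theta')$.

Suppose $\theta'$ is a parcel. By (I2), the first of these runs can be taken empty, and the anchor of $\theta'$ is that of $\theta$. If $\theta$ is an agent, this anchor is the cell of its awaited child, and it stays unfired by Claim A. If $\theta$ is a parcel, the anchor lies in $s\setminus X$, and it stays unfired by induction. This proves Claim B.

Now let $t$ be a loose token of a thread $\theta$ with view $(s,X)$ and anchor $a$. Combine Claim B for $\theta$ with Claim A for its children. This gives a run from $s$ to $\sigma$ that neither consumes $t$ nor fires $a$.

If $t$ belonged to a cell $b$ of $\sigma$, we could extend this run by firing $b$. By (I1), this forces $b=a$, which is impossible since $t\notin a$.

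So every token in a cell of $\sigma$ is held by a worker. Workers hold cells of $\sigma$, and distinct cells are disjoint. The lemma follows. ∎

**Proof of Theorem 1, (a)⇒(b).** The constructed processes contain no servers or forwarders. Each thread waits on at most one channel, and each channel occurs in at most two threads. A $\tau$-step and any different transition therefore involve disjoint threads, so they commute.

It follows by induction that every process reachable from $M$ reduces to one of the snapshots considered above. By Lemma 8, it reduces to a stable one. By commutation, all its maximal $\tau$-sequences are finite and end in that same stable snapshot. In particular, $M$ is a medium.

Relate each reachable process to the configuration of $\mathbb I$ given by its stable snapshot: the state $\sigma$, the names of its tokens, and the workers' positions in their scripts.

By Lemma 9, the visible transitions of the stable snapshot are exactly those of this configuration. After such a transition, hand-overs lead to the stable snapshot for the next configuration. By commutation, any visible transition of the original process is also available in its stable snapshot, and leads to the same next stable snapshot. The relation is therefore a weak bisimulation. ∎

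## 6. Proof of Theorem 3

**Part 1.** Suppose a nonempty state has at most two cells. Choose one participant from each cell, and join them if there are two. Attach every other unterminated participant as a leaf to the representative of a cell that contains or locks its token, using Lemma 5(2). Attach terminated participants anywhere. Every nonempty set $\mathrm{pt}(w)$ is connected in this tree.

A synchronous protocol with at most five participants has at most two cells in each state. So does an asynchronous protocol with two participants.

For sharpness, consider the global type
$$p_0\to q_0;\quad p_1\to q_1;\quad p_2\to q_2;\quad q_0\to p_1;\quad q_1\to p_2;\quad q_2\to p_0.$$
Take indices modulo 3. Under either semantics, the messages $p_i\to q_i$, $p_{i+1}\to q_{i+1}$ and $q_i\to p_{i+1}$ form a connected run from the initial state. The three sets $\{p_i,q_i,p_{i+1},q_{i+1}\}$ intersect pairwise but have no common element. Pairwise intersecting subtrees of a tree always have a common vertex, so this protocol is not arboreal.

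For three asynchronous participants, take
$$T_i=(i+1)!\ell.\,(i-1)?\ell.\,\mathsf{end}.$$
This protocol is compatible, and each of the three pairs is the participant set of a connected run. No tree contains all three edges.

**Part 2.** The scheduler has controllers $A_0,\dots,A_{k-1}$ in a ring, with $k\ge3$, and tasks $P_i$. Their types are
$$T_{A_i}=\mu X.\,A_{i-1}?\mathit{next}.\,P_i!\mathit{start}.\,A_{i+1}!\mathit{next}.\,P_i?\mathit{done}.\,X,$$
$$T_{P_i}=\mu X.\,A_i?\mathit{start}.\,A_i!\mathit{done}.\,X.$$
Initially $A_0$ is just past its first input.

In every reachable state, exactly one controller $A_j$ has the turn: a $\mathit{next}$ is queued for it, or it is past that input and has not yet passed $\mathit{next}$ on. Deleting the edge $A_{j-1}A_j$ from the communication graph leaves a tree.

A connected run whose graph avoids the deleted edge has a connected participant set in this tree. A run whose graph uses that edge must take the turn around the whole ring. It then involves every $A_i$, so its participant set is again connected.

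**Part 3.** Without choice or recursion, all maximal runs contain the same steps, partially ordered by the flow of tokens. Reachable states correspond to down-sets of this order. A *crown* consists of distinct elements $a_i,b_i$, for $i\in\mathbb Z_k$ and $k\ge3$, whose only comparabilities are $a_i<b_i$ and $a_{i+1}<b_i$.

Fix a state. For a remaining step $b$, let $S(b)$ be the set of minimal remaining steps that are at most $b$. We claim that the arboreal condition at this state holds exactly when the sets $S(b)$ form a hypertree.

First, we may keep just one participant per cell. The others are dominated, so they can be deleted by Lemma 4 and restored as leaves. Second, the remaining causal past of each step is a connected run. Every connected run is an overlapping union of such pasts, and two overlapping pasts share a minimal step. This proves the claim.

Given a crown, perform all steps that lie below some $b_i$ and are not equal to or above any $a_j$. In the resulting state, $S(b_i)=\{a_i,a_{i+1}\}$. These pairs form a cycle, so the condition fails.

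Conversely, we use the classical fact that totally balanced hypergraphs are hypertrees [15, Ch. 8]. Explicitly, a finite family that is not a hypertree has, for some $k\ge3$, distinct points $a_i$ and members $E_i$ with
$$E_i\cap\{a_0,\dots,a_{k-1}\}=\{a_i,a_{i+1}\}.$$
If $E_i=S(b_i)$, the elements $a_i,b_i$ form a crown.

**Part 4.** States and trees have polynomial size. For each reachable state and each tree, we can search for a violating run by storing only its current state and its graph. By Savitch's theorem, the problem is in PSPACE.

For hardness, fix a deterministic linear bounded automaton that decides a PSPACE-complete language and always halts on its leftmost square. Use one participant per square. It remembers its symbol and the side on which the head lies. The head is a message carrying the control state.

When the machine halts, the verdict travels from left to right, and the squares terminate. The last square first sends the verdict to six further participants. They run the six-party protocol of Part 1 on acceptance, and terminate on rejection.

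This protocol is compatible and has polynomial size. On rejection, every state has at most one cell, so the protocol is arboreal by the argument of Part 1. On acceptance, the violating state of Part 1 is reachable. ∎

## 7. Scope of the results

**A behavioural separation.** For the three-party example, $\mathbb I$ is weakly bisimilar to
$$(\nu d_0d_1d_2)\prod_i c_i\triangleright\bigl\{\ell:c_i(u).\bigl(d_i\langle u\rangle.\mathbf 0\mid d_{i-1}(v).\,c_i\triangleleft\ell;\,c_i\langle v\rangle.\mathbf 0\bigr)\bigr\}.$$
This finite process is deadlock-free and uses each internal channel once. By Theorem 1, no divergence-free process typed in the calculus of Section 2.3 with the same interface is weakly bisimilar to it. Cyclic composition thus adds behaviours, beyond adding typable terms as in [10].

**Assumptions of the lower bounds.** Prefixes block, as in [1, 2]. The bounds do not cover calculi that communicate under prefixes or that add races.

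Linear payloads are needed only to deal with replication. If messages carry labels alone, (b)⇒(a) still holds for replication-free mediums. In that case, the actions of each colour in Lemma 6 form an execution on their own, and hence a trace of $\mathbb I$. A delivery must then have the colour of its send, which replaces Lemma 6(3).

**Limits of the construction.** We use general recursive definitions and prove divergence-freedom directly. We do not claim that they pass the syntactic corecursion check used in [1]. With unbounded queues, the family of definitions may be infinite. We have not tried to minimise the size of the medium or its number of internal steps.
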